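\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{paralist}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}

\title{$(2,2)$-Orders and Four Independent Spanning Trees\\ in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Mondshein sequence, or $(2,1)$-order, builds a $3$-connected graph in small steps such that the finished part is always $2$-connected and the rest is connected. Schmidt [ICALP'14] computes such a sequence in linear time and derives three independent spanning trees from it. In a $4$-connected graph, one may ask that \emph{both} parts be $2$-connected. Curran, Lee and Yu [SIAM J.\ Comput.\ 35(5)] used a decomposition of this kind to construct four independent spanning trees in time $O(n^3)$. To our knowledge, this bound has stood since 2006.

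We give a recursive version of $(2,2)$-orders that exists in every $4$-connected graph, and a deterministic algorithm that computes it in time $m^{1+o(1)}$. The proof uses neither planarity nor a construction sequence for $4$-connected graphs. As consequences, we obtain
\begin{itemize}
\item[--] four independent spanning trees of any $4$-connected graph in time $O(m)+n^{1+o(1)}$,
\item[--] a certificate of $4$-connectivity that can be checked in linear time, within the same bound,
\item[--] a $(2,2)$-order that consists only of induced paths and triangles for $5$-connected graphs, in time $m^{1+o(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}
Many graph algorithms process the vertices in an order that keeps both the processed and the unprocessed part well connected. Following Biedl and Derka~\cite{BD}, we speak of a \emph{$(k,l)$-order} if the first part is kept $k$-connected and the second part $l$-connected. The $(1,1)$-orders of $2$-connected graphs are the $st$-numberings. The $(2,1)$-orders of $3$-connected graphs are the sequences of Mondshein~\cite{Mondshein}, which Cheriyan and Maheshwari~\cite{CM} rediscovered as non-separating ear decompositions. Schmidt~\cite{Schmidt} proved that they can be computed in time $O(m)$.

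The next case is that of $(2,2)$-orders of $4$-connected graphs. For planar graphs, these are due to Kant and He~\cite{KH} and to Nakano, Rahman and Nishizeki~\cite{NRN}. For general graphs, Curran, Lee and Yu~\cite{CLY1} introduced \emph{chain decompositions} and computed them in time $O(n^2m)$. Analogues for edge-connectivity are given in~\cite{SS,HT}.

A main motivation for these orders is the conjecture that every $k$-connected graph has $k$ independent spanning trees~\cite{IR,ZI}. It is known for $k\le 4$. For $k=2$ and $k=3$, the trees can be found in linear time~\cite{IR,Schmidt}. For $k=4$, linear time has been achieved for planar graphs~\cite{MTNN}, but the best bound we know of for general graphs is the original $O(n^3)$ of Curran, Lee and Yu~\cite{CLY2}.

We carry Schmidt's theorem over from $3$-connected to $4$-connected graphs, at the price of a subpolynomial factor. We compute $(2,2)$-orders in time $m^{1+o(1)}$ (Theorem~\ref{thm:main}) and four independent spanning trees in time $O(m)+n^{1+o(1)}$ (Theorem~\ref{thm:trees}). The latter bound is linear whenever $m\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$; linear time for sparse graphs remains open.

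Our building blocks, chains and triangles, are modeled on those of~\cite{CLY1}, with one difference. A part of the graph that has only four neighbors may admit no further decomposition in the given direction. In~\cite{CLY1}, such parts are planar and are treated by planar methods. We never test whether such a part can be decomposed. Instead, we pair up its four neighbors anew and continue inside it. Our orders are therefore nested, and they do not coincide with the decompositions of~\cite{CLY1}.

The algorithm repeatedly splits the graph along two disjoint ears, and spends on each split about as much time as its smaller side has edges. This is possible because a single short ear, together with its contracted bridges, already shows how to split. The analysis of this small graph starts from the first ear of a Mondshein sequence.

Section~\ref{sec:orders} defines $(2,2)$-orders and relates them to Mondshein sequences. Section~\ref{sec:computing} contains the algorithm and its structural core, the Bridge Lemma. The applications follow in Section~\ref{sec:applications}.

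\section{Preliminaries}
Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, $m$ edges and no isolated vertices. All algorithms are deterministic and run on a word-RAM. The \emph{neighbors} of a set $A\subseteq V$ are the vertices outside $A$ that are adjacent to a vertex of $A$; they form the set $N(A)$. The \emph{volume} $\vol(A)$ is the sum of the degrees in $G$ of the vertices of $A$. We call $A$ \emph{connected} if $G[A]$ is, and we identify paths with their vertex sets.

\begin{definition}
Let $T\subseteq V$. A \emph{$T$-ear} is a path in $G-T$, possibly a single vertex, that can be extended to a path between two distinct vertices of $T$ by adding one edge at each end. A set $X\subseteq V-T$ is \emph{$T$-anchored} if every non-empty $A\subseteq X$ has at least two neighbors in $X\cup T$.
\end{definition}

Note that our ears do not contain their two ends in $T$. A connected subset of $V-T$ contains a $T$-ear if and only if it has two neighbors in $T$. By Menger's theorem, $X$ is $T$-anchored if and only if it is a union of $T$-ears. In particular, if $T$ consists of two adjacent vertices and $X\neq\emptyset$ is $T$-anchored, then $G[X\cup T]$ is $2$-connected.

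\begin{observation}\label{obs:union}
If $X$ is $T$-anchored and $X'\subseteq V-T$ is $T'$-anchored for some $T'\subseteq T\cup X$, then $X\cup X'$ is $T$-anchored.
\end{observation}

Indeed, if $A\subseteq X\cup X'$ meets $X$, the two neighbors of $A\cap X$ in $X\cup T$ are neighbors of $A$. Otherwise, $A$ has two neighbors in $X'\cup T'$.

We use the following known results. The cycle in the first one is the first ear of an induced Mondshein sequence; its existence goes back to Tutte~\cite{Tutte}.

\begin{theorem}[\cite{CM,Schmidt}]\label{thm:cycle}
Given distinct edges $ab$ and $ao$ of a $3$-connected graph, one can find in linear time an induced cycle that contains $ab$, avoids $o$, and whose deletion leaves a connected graph.
\end{theorem}

\begin{theorem}\label{thm:dynamic}
Consider a graph with at most $M$ vertices and edges and with edge lengths in $[1,M]$ that undergoes polynomially many edge insertions and deletions. With preprocessing time $M^{1+o(1)}$ and amortized time $M^{o(1)}$ per operation, one can deterministically
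\begin{compactenum}[(a)]
\item maintain a spanning forest~\cite{HLT},
\item test whether two vertices $v,w$ are biconnected and, if a cut vertex separates them, return the one closest to $v$~\cite{HNRS}, and
\item approximate the distance between two vertices within a factor $\gamma=M^{o(1)}$, and report a $\gamma$-approximate shortest path in time $M^{o(1)}$ per edge~\cite{KMP}.
\end{compactenum}
\end{theorem}

\section{Generalizing Mondshein Sequences}\label{sec:orders}
We define the orders for parts of a graph, since this is what the recursion needs.

\begin{definition}
A \emph{layer} is a triple $(L,W,U)$ such that $\emptyset\neq W\subseteq V$, $N(W)$ is the disjoint union of $L$ and $U$, and
\begin{compactenum}
\item every non-empty subset of $W$ has at least four neighbors, and
\item $W$ is both $L$-anchored and $U$-anchored.
\end{compactenum}
The vertices of $L$ and $U$ are the \emph{lower} and \emph{upper terminals}.
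\end{definition}

If we write $(L,W,U)$ with larger sets $L$ and $U$, their intersections with $N(W)$ are meant. We always have $|L|,|U|\ge2$. If $|L|=|U|=2$, the second condition follows from the first. Hence, any four distinct vertices $s,s',t,t'$ of a $4$-connected graph define a layer $(\{s,s'\},V-\{s,s',t,t'\},\{t,t'\})$.

\begin{definition}\label{def:chain}
A \emph{pocket} is a connected set of at least two vertices that has exactly four neighbors. A layer $(L,W,U)$ is a \emph{singleton} if $|W|=1$. It is a \emph{triangle} if $W$ consists of three pairwise adjacent vertices, each adjacent to exactly one lower and one upper terminal, and these six terminals are distinct. It is an \emph{up-chain} if $L=\{v_0,v_q\}$ and $W$ is a disjoint union $B_1\cup\{v_1\}\cup B_2\cup\dots\cup\{v_{q-1}\}\cup B_q$, $q\ge1$, such that
\begin{compactenum}
\item every $B_h$ is empty or a pocket whose neighbors are $v_{h-1}$, $v_h$ and two vertices of $U$,
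\item for $0<h<q$, all neighbors of $v_h$ lie in $\{v_{h-1},v_{h+1}\}\cup B_h\cup B_{h+1}\cup U$, and
\item if $q\ge2$, then $v_{h-1}v_h\in E$ if and only if $B_h=\emptyset$.
\end{compactenum}
A \emph{down-chain} is defined by exchanging $L$ and $U$.
\end{definition}

Chains are connected, and a chain without pockets is an induced path. A singleton with $|L|=2$ is an up-chain, and a singleton with $|U|=2$ is a down-chain. If $W$ is a pocket, the layer is a chain of both kinds, with $q=1$.

\begin{definition}[$(2,2)$-order]\label{def:order}
A \emph{$(2,2)$-order} of a layer $(L,W,U)$ is an ordered partition $(W_1,\dots,W_p)$ of $W$ into \emph{groups} such that, for every $i$,
\begin{compactenum}
\item $W_1\cup\dots\cup W_i$ is $L$-anchored,
\item $W_i\cup\dots\cup W_p$ is $U$-anchored, and
\item the layer $(L\cup\bigcup_{j<i}W_j,\ W_i,\ U\cup\bigcup_{j>i}W_j)$ is a singleton, a triangle or a chain.
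\end{compactenum}
The order is \emph{complete} if every pocket $B_h$ of each of its chains comes with a complete $(2,2)$-order of $(L',B_h,U')$ that has at least two groups, for some partition of $N(B_h)$ into pairs $L'$ and $U'$.
\end{definition}

The recursion is well-founded, as the groups inside a pocket are proper subsets of it. A complete order thus resolves the layer down to single vertices and triangles.

To see the link to Mondshein sequences, let $rt$ and $ru$ be edges of a $3$-connected graph and add a vertex $z$ that is adjacent to all others. Then $L=\{r,t\}$ and $U=\{u,z\}$ define a layer. Consider a $(2,2)$-order of it without pockets. Because of $z$, every group is a singleton or an up-chain, so every vertex of a group has a neighbor in a later group or is adjacent to $u$. Hence the groups, followed by $u$, are the long ears of a Mondshein sequence through $rt$ and avoiding $u$.

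\section{Computing a $(2,2)$-Order}\label{sec:computing}
For the induction we ask for slightly more. A \emph{solution} of a layer $(L,W,U)$ is a complete $(2,2)$-order whose first group is an up-chain if $|L|=2$, and whose last group is a down-chain if $|U|=2$. We first give three ways of reducing a layer to smaller ones. We then prove that one of them always applies, and finally show how to carry it out quickly. All statements remain true when $L$ and $U$ are exchanged, and all ears of a layer are meant to lie in $W$.

\paragraph{Splits, hinges and pockets:}
A \emph{split} is a partition $(X,Y)$ of $W$ into a non-empty $L$-anchored set $X$ and a non-empty $U$-anchored set $Y$. Then $(L,X,U\cup Y)$ and $(L\cup X,Y,U)$ are layers. By Observation~\ref{obs:union}, the concatenation of their solutions is a solution of $(L,W,U)$. In particular, the components of $G[W]$ can be solved separately.

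\begin{lemma}\label{lem:split}
Let $P$ be an $L$-ear and $Q$ a $U$-ear that is disjoint from $P$. Let $Y^*$ be the union of all $U$-ears in $W-P$, let $X^*:=W-Y^*$, and let $Y$ be the component of $G[Y^*]$ that contains $Q$. Then $X^*$ is connected, and both $(X^*,Y^*)$ and $(W-Y,Y)$ are splits.
\end{lemma}
\begin{proof}
The sets $Y^*$ and $Y$ are unions of $U$-ears. By Observation~\ref{obs:union} and the definition of $Y^*$, no non-empty subset of $X^*-P$ is $(U\cup Y^*)$-anchored. A component of $G[X^*]$ that misses $P$ would be such a subset, since $W$ is $U$-anchored. Hence $X^*$ is connected.

Suppose that a non-empty $A\subseteq X^*$ has at most one neighbor in $X^*\cup L$. Then $A$ misses $P$. Any component of $G[A]$ has at least three neighbors in $U\cup Y^*$ and so contains a $(U\cup Y^*)$-ear, a contradiction. Thus $X^*$ is $L$-anchored. Finally, $Y^*-Y$ has no neighbor in $Y$, so it is $(L\cup X^*)$-anchored. By Observation~\ref{obs:union}, $W-Y$ is $L$-anchored.
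\end{proof}

A vertex $c\in W$ is a \emph{hinge} if $|U|=2$ and $c$ lies on all $U$-ears, or if $|L|=2$ and $c$ lies on all $L$-ears.

\begin{lemma}\label{lem:hinge}
Let $W$ be connected, $|L|\ge3$, $U=\{t,t'\}$, and let $c$ be a hinge. Every component $K$ of $G[W-c]$ forms a layer $(L,K,\{t,c\})$ or $(L,K,\{t',c\})$. Solutions of these layers can be combined to a solution of $(L,W,U)$ with $O(1)$ list operations each.
\end{lemma}
\begin{proof}
The component $K$ has two neighbors in $W\cup U$ and contains no $U$-ear. So its neighbors outside $L$ are $c$ and exactly one of $t,t'$. This gives a layer, as every non-empty subset of $K$ has at least four neighbors.

If $c$ is adjacent to $t$, let $D:=\emptyset$. Otherwise, let $D$ be the last group in the solution of one component adjacent to $t$; this is a down-chain with ends $t$ and $c$. Define $D'$ likewise for $t'$. Remove $D$ and $D'$ from their orders, concatenate all orders, and append the group $D\cup\{c\}\cup D'$. This group is a down-chain with ends $t$ and $t'$, and all other groups keep their lower and upper terminals.

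Every proper prefix of the new order is a union of prefixes of the given orders, and so is $L$-anchored. The last group contains a $U$-ear through $c$. Every suffix is a union of this ear and of suffixes of the given orders, and so is $U$-anchored by Observation~\ref{obs:union}.
\end{proof}

Let $S\subseteq W$ be connected, and let $C$ and $C'$ be disjoint sets of terminals that both have a neighbor in $S$. Two vertices $a,b\in S$ are \emph{linked} to $C$ and $C'$ if $G[S]$ contains disjoint paths that start at $a$ and $b$ and end, in some order, at a neighbor of $C$ and at a neighbor of $C'$.

This has a simple test. Add to $G[S]$ a vertex $\alpha$ adjacent to $N(C)\cap S$, a vertex $\beta$ adjacent to $N(C')\cap S$, and a vertex $\omega$ adjacent to $\alpha$ and $\beta$. For $a\in S$, let $\dom(a)$ be the cut vertex closest to $\omega$ that separates $a$ from $\omega$, and let $\dom(a):=a$ if there is none. As $S$ is connected, $\dom(a)\in S$. By Menger's theorem,
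\begin{equation}\label{eq:linked}
a\text{ and }b\text{ are linked if and only if }\dom(a)\neq\dom(b).
\end{equation}

\begin{lemma}\label{lem:pocket}
Let the set $W$ of a layer be a pocket with neighbors $x_1,\dots,x_4$. There are distinct $a,b\in W$ that are adjacent to $x_1$ and $x_2$, respectively, and any two such vertices are linked to $\{x_3\}$ and $\{x_4\}$.
\end{lemma}
\begin{proof}
If $x_1$ and $x_2$ had only one neighbor $c$ in $W$ altogether, $W-c$ would have at most three neighbors. If $\dom(a)=\dom(b)=c$, then $a$ or $b$ lies in a component of $G[W-c]$ whose neighbors are among $c,x_1,x_2$. Both are impossible in a layer.
\end{proof}

The two paths are an $L'$-ear and a $U'$-ear for one of the partitions of $N(W)$ into pairs $L'$ and $U'$. We cannot choose this partition, but Definition~\ref{def:order} accepts any.

\paragraph{The bridges of one ear:}
Let $W$ be connected. Let $P$ be a \emph{minimal} $L$-ear, i.e., one that has no $L$-ear as a proper subpath, and let $s,s'\in L$ be its ends. If $|P|\ge2$, then $s$ and $s'$ are the only lower neighbors of $P$. The components of $G[W-P]$ are the \emph{bridges} of $P$.

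Obtain a simple graph $H$ from $G[W\cup L\cup U]$ as follows. Delete the edges between terminals and contract every bridge to a vertex. If a bridge has more than three lower neighbors, keep only three of its edges to $L$, and do the same for $U$. Then delete the isolated terminals. As every bridge is adjacent to $P$, the size of $H$ is $O(\vol(P))$. The bridges and the vertices of $P$ are the \emph{inner} vertices of $H$, and a set of inner vertices also denotes the subset of $W$ that it represents. Disjoint ears in $H$ that consist of inner vertices expand to disjoint ears in $G$. We have:
\begin{equation}\label{eq:three}
\text{Every non-empty set $A$ of inner vertices has at least three neighbors in $H$.}
\end{equation}
This is clear if a bridge in $A$ has lost an edge. Otherwise, suppose that $A$ has at most two neighbors. If $A$ meets $P$, both lie on the path $sPs'$. If $A$ misses $P$, it consists of bridges. In either case no neighbor of $A$ is a bridge, so $A$ has at most two neighbors in $G$, a contradiction.

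Contracting the bridges may destroy all pairs of disjoint ears. The next notion describes what we find instead. For a set $S$ of inner vertices, a \emph{port} is an edge of $G$ between $S$ (its \emph{inner end}) and $W-S$ (its \emph{outer end}). Every port is incident to $P$.

\begin{definition}\label{def:switch}
A \emph{switch} is a connected set $S$ of inner vertices with exactly one upper neighbor $t$, together with distinct $s_0,s_1,s_2\in L$, where $s_0\in N(S)$, and a partition of the ports into at least two non-empty \emph{sides}, such that
\begin{compactenum}
\item[(S1)] no vertex meets all paths in $G[S]$ from an inner end of a port to a neighbor of $\{s_0,t\}$, and
\item[(S2)] for every ordered pair $(e,f)$ of ports on different sides, one can find in time $O(\vol(P))$ disjoint paths through inner vertices of $H-S$ from the outer end of $e$ to $\{s_1,s_2\}$ and from the outer end of $f$ to $U-t$.
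\end{compactenum}
\end{definition}

A switch yields disjoint ears as follows. Choose any $C\subseteq L$ that contains $s_0$ but neither $s_1$ nor $s_2$, and let $C':=U$. By (S1), $\dom$ is not constant on the inner ends of the ports. As there are at least two sides, it differs on two ports from different sides. By~\eqref{eq:linked}, their inner ends are linked. Whichever of the two paths reaches $C$, (S2) extends it to an $L$-ear and extends the other one to a disjoint $U$-ear.

\begin{lemma}[Bridge Lemma]\label{lem:bridge}
Let $(L,W,U)$ be a layer with connected $W$ and $|L|+|U|\ge5$ that has no hinge and is neither a singleton nor a triangle. Let $P$ be a minimal $L$-ear. Given $H$ and, for every terminal, a list of its neighbors in $W$, one can find in time $O(\vol(P))$ either a switch or an $L$-ear and a $U$-ear that are disjoint in $H$.
\end{lemma}

The proof needs one preparation, which is a variant of the classical argument on overlapping bridges. A \emph{frame} is a tuple $(M,a,b,O)$ such that $M$ is a connected set of inner vertices, its neighborhood in $H$ is the disjoint union of $\{a,b\}$ and $O$, and $M$ is $\{a,b\}$-anchored in $H$.

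\begin{lemma}\label{lem:frame}
For every frame $(M,a,b,O)$, the following can be found in time $O(\vol(P))$.
\begin{compactenum}[(a)]
\item An $\{a,b\}$-ear $R\subseteq M$ such that $aRb$ has no chord except possibly $ab$, and every component of $H[M-R]$ has a neighbor in $O$. We call these components the \emph{flaps} of $R$.
\item An $\{a,b\}$-ear and an $O$-ear in $M$ that are disjoint, provided that $|O|\ge3$ and no vertex lies on all $\{a,b\}$-ears in $M$.
\end{compactenum}
\end{lemma}
\begin{proof}
(a) In $H[M\cup\{a,b\}\cup O]$, identify $O$ to a vertex $o$ and make $a,b,o$ pairwise adjacent. Every non-empty subset of $M$ has two neighbors outside $O$ and, by~\eqref{eq:three}, three neighbors in $H$. So it still has three neighbors, and the new graph is $3$-connected. Apply Theorem~\ref{thm:cycle}.

(b) Write $aRb=r_0r_1\dots r_{k+1}$. If a flap has two neighbors in $O$, we are done. So let $\lambda(J)$ be the unique neighbor in $O$ of a flap $J$. The \emph{span} of $J$ is the set of vertices of $aRb$ that lie strictly between its first and its last neighbor on this path. Every vertex of $R$ is avoided by some $\{a,b\}$-ear and therefore lies in a span. Choose greedily an inclusion-minimal family $J_1,\dots,J_p$ of flaps whose spans cover $R$, ordered from left to right. By minimality, every vertex lies in at most two of these spans, and each of two consecutive flaps has a neighbor in the span of the other.

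Let $A_j$ consist of the span of $J_j$ and all flaps other than $J_j$ that are adjacent to this span. The set $A_j$ is connected, and rerouting $R$ through $J_j$ gives an $\{a,b\}$-ear that avoids it. So it suffices to find a $j$ for which $\Lambda_j:=N(A_j)\cap O$ has two elements. One scan of the spans does this if such a $j$ exists.

Suppose that $|\Lambda_j|\le1$ for all $j$. Then $\Lambda_j=\{\lambda(J_{j+1})\}$ and $\Lambda_{j+1}=\{\lambda(J_j)\}$ for all $j<p$. Hence, the sets $\Lambda_j\cup\{\lambda(J_j)\}$ are all equal and have at most two elements. Since $M$ is connected, the sets $A_j\cup J_j$ cover $M$. This gives $|O|\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
A bridge with two upper neighbors is a $U$-ear that is disjoint from $P$. So assume that every bridge has at most one upper neighbor; in particular, no edge to $U$ was dropped in $H$. Then every set $M$ of inner vertices with $P\subseteq M$ whose only lower neighbors are $s$ and $s'$ is $\{s,s'\}$-anchored in $H$. Indeed, $P$ is, and by~\eqref{eq:three} every bridge in $M$ has two neighbors on $sPs'$. We distinguish three cases.

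\medskip\noindent
(1) \emph{$|L|\ge3$ and $|U|\ge3$.}

If a bridge $K$ has two lower neighbors, we are done, because $W-K$ is connected and has two upper neighbors. Otherwise, $H$ has lost no edge, and every bridge has at least two neighbors on $P$. As $|W|\ge2$, it follows that $|P|\ge2$. So some bridge $K$ has a lower neighbor different from $s$ and $s'$. Cut $P$ into two subpaths that both contain a neighbor of $K$, and add each other bridge to a subpath to which it is adjacent. Together with $K$, this partitions $W$ into three connected and pairwise adjacent sets $V_1,V_2,V_3$, which have distinct lower neighbors $l_1,l_2,l_3$.

If some $V_i$ has two upper neighbors, we are done, as the other two sets together contain an $L$-ear. Otherwise, each $V_i$ has exactly one upper neighbor $u_i$, and these three are distinct. By the same argument, we may now assume that $l_i$ is the only lower neighbor of $V_i$.

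Suppose that, for every $i$, the set $\{l_i,u_i\}$ has only one neighbor $c_i$ in $W$. Then $W-\{c_1,c_2,c_3\}$ has at most three neighbors and is therefore empty. So the layer is a triangle, which is excluded. Hence we find an $i$ for which $\{l_i,u_i\}$ has at least two neighbors in $W$; they all lie in $V_i$. Let $S:=V_i$, $s_0:=l_i$ and $t:=u_i$, let $s_1,s_2$ be the other two lower terminals, and sort the ports into two sides by the set $V_j$ that contains their outer end. Then (S2) is clear. If a vertex $c$ violated (S1), a component of $G[S-c]$ that contains a neighbor of $\{s_0,t\}$ would have all its neighbors in $\{c,s_0,t\}$. So $S$ is a switch.

\medskip\noindent
(2) \emph{$|L|=2$ and $|U|\ge3$.}

Let $M$ be the set of all inner vertices. Then $(M,s,s',U)$ is a frame. No bridge lies on all $L$-ears of $H$, as $P$ avoids it, and no vertex of $P$ does, as there is no hinge. Apply Lemma~\ref{lem:frame}(b).

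\medskip\noindent
(3) \emph{$|L|\ge3$ and $U=\{t,t'\}$.}

If $t$ has only one neighbor in $H$ and this neighbor is a bridge, let $a$ be this bridge; otherwise, let $a:=t$. Define $b$ likewise for $t'$. Then $a$ and $b$ are distinct and non-adjacent. Let $M$ be the set of inner vertices other than $a$ and $b$, and let $O$ be the set of its lower neighbors in $H$. The set $M$ is connected and its neighborhood is $\{a,b\}\cup O$.

We claim that $(M,a,b,O)$ is a frame. Suppose that a non-empty $A\subseteq M$ has at most one neighbor outside $O$. As $W$ is $U$-anchored in $G$, there is such a neighbor and it is a bridge $K$. The inner vertices other than $K$ form a connected set, so they all belong to $A$. Then both $t$ and $t'$ are adjacent to $K$, which we have excluded.

Moreover, no vertex lies on all $\{a,b\}$-ears in $M$. For a vertex of $P$, this holds because it is no hinge: a $U$-ear of $G$ that avoids it gives a walk from $t$ to $t'$ in $H$, and this walk visits $a$ and $b$. For a bridge $K\in M$, it holds because $M-K$ is connected and, by the choice of $a$ and $b$, adjacent to both.

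Every $\{a,b\}$-ear in $M$ becomes a $U$-ear when we add those of $a,b$ that are bridges. So if $|O|\ge3$, Lemma~\ref{lem:frame}(b) finishes the proof. Otherwise $O=\{s,s'\}$, and no bridge in $M$ has lost an edge. As $|L|\ge3$, we may assume by symmetry that $a$ is a bridge with a lower neighbor $s_0\notin\{s,s'\}$ in $H$.

Now $(M,s,s',\{a,b\})$ is a frame as well. Let $R=r_1\dots r_k$ be the ear from Lemma~\ref{lem:frame}(a), with $r_1$ adjacent to $s$. If a flap of $R$ is adjacent to both $a$ and $b$, we are done. Otherwise, let $S$ consist of $a$ and all flaps adjacent to $a$, and let $\{s_1,s_2\}:=\{s,s'\}$. The only upper neighbor of $S$ is $t$. Every $U$-ear of $G$, read from $t$, starts in $S$ and leaves $S$ through a port. Thus, a vertex that violates (S1) would be a hinge.

It remains to define the sides. The outer end of every port lies in some $r_x$; call $x$ the \emph{position} of the port. Let $i$ and $j$ be the smallest and the largest index of a vertex of $R$ that is adjacent to $b$ or to a flap outside $S$. Then $r_i$ and $r_j$ each have a path to $t'$ that avoids $S$ and the rest of $R$. After leaving $S$ for the last time, every path from $a$ through $M$ to $b$ runs along $R$ from the position of a port to an index in $[i,j]$. No vertex of $M$ lies on all these paths. Hence $i<j$, and the positions are not all equal, not all at most $i$, and not all at least $j$. We give a port at position $x$ the side $\min\{\max\{x,i\},j\}$; then at least two sides occur.

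Let $e$ and $f$ be ports at positions $x$ and $y$. If $e$ has the smaller side, then $x<y$ and $x<j$. So $r_1\dots r_x$ connects $e$ to $s$, while $r_{x+1}\dots r_k$ connects $f$ to $r_j$ and from there to $t'$. If $e$ has the larger side, then $x>y$ and $x>i$, and we use $s'$ and $r_i$ in the same way. This proves (S2).
\end{proof}

\paragraph{The algorithm:}
A \emph{round} treats a layer $(L,W,U)$ with connected $W$ by the first of the following rules that applies.
\begin{compactenum}[(A)]
\item If the layer is a singleton or a triangle, return it as one group.
\item If $|L|=|U|=2$, return the pocket $W$ as one group. To obtain the order inside it, pair the terminals anew by Lemma~\ref{lem:pocket} and split by Lemma~\ref{lem:split}.
\item If there is a hinge, apply Lemma~\ref{lem:hinge}.
\item Choose a minimal $L$-ear or $U$-ear $P$. Obtain disjoint ears from the Bridge Lemma and split by Lemma~\ref{lem:split}.
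\end{compactenum}
The components of the resulting layers are solved recursively. By the lemmas above, this produces a solution. There are $O(n)$ rounds, so standard linear-time routines already give an $O(nm)$ algorithm.

\paragraph{Computational Complexity:}
To do better, we let one of the resulting layers inherit the data structures of $W$, and we charge the round to the remaining vertices. Searching two sides in parallel and paying for the smaller one is a technique of Even and Shiloach~\cite{ES}.

Terminals may have many neighbors in $W$, so we must not touch their edges in every round. We number the vertices in binary and give every terminal a \emph{class} from $\{\mathit{low},\mathit{up},1,2,3,4\}$. A new terminal gets the class $\mathit{low}$ or $\mathit{up}$, and a terminal that has lost all its neighbors in $W$ is dropped. In Rule~(B), the terminals of class $\mathit{low}$ or $\mathit{up}$ receive the currently unused numbers. Thus, each numbered class has at most one member, $L$ and $U$ are always unions of classes, and every terminal changes its class at most once.

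A \emph{basic set} of terminals is specified by a set of classes and by the values of at most two bits. There are $O(\log^2n)$ specifications. The sets $\emptyset$, $L$ and $U$ are basic, and so is $\{x\}$ for each terminal $x$ in Rule~(B). Any two lower (or upper) terminals are separated by one of the $O(\log n)$ partitions of $L$ (or $U$) by a single bit. For a switch, the set $C$ can be chosen basic.

For every pair $(C,C')$ of specifications, we maintain the graph $G(C,C')$, which is $G[W]$ together with the vertices $\alpha,\beta,\omega$ defined before~\eqref{eq:linked}. We store it in the structures of Theorem~\ref{thm:dynamic}. For distances we omit $\omega$ and give an edge $uv$ the length $\deg_G(u)+\deg_G(v)$, where $\alpha$ and $\beta$ count as $0$. The spanning forests are kept in top trees~\cite{AHLT}. These report the volume of a forest path and list its vertices. For $G(\emptyset,\emptyset)$, they also report the component of a vertex, its volume, and up to three adjacent terminals of each class with witnessing edges.

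An \emph{operation} is one update or query in all these structures; it takes amortized time $m^{o(1)}$. Removing a vertex $v$ from $W$ takes $O(\deg v)$ operations, whether it becomes a terminal or not. All changes of classes together take $O(1)$ operations per edge. The edge deletions in the following steps are temporary and are undone afterward.

\medskip\noindent
\emph{Finding a hinge.}
If $U=\{t,t'\}$, we delete the edges at $\omega$ in $G(\{t\},\{t'\})$ and ask for a cut vertex between $\alpha$ and $\beta$. This takes $O(1)$ operations.

\medskip\noindent
\emph{Choosing $P$.}
Let $\mu$ be the minimum volume of an $L$-ear or $U$-ear. The length of a path from $\alpha$ to $\beta$ is twice the volume of its interior. We query this distance for all one-bit partitions of $L$ and of $U$, report a path for the smallest answer, and trim it to a minimal ear $P$. Then $\vol(P)\le\gamma^2\mu$. We delete the edges at $P$, which turns the bridges into components, and read off $H$. We then run the Bridge Lemma. If it returns a switch $S$, we restore the edges inside $S$ and from $S$ to $\alpha$ and $\beta$, and evaluate $\dom$ on the inner ends of all ports. This gives two ports on different sides with linked inner ends. All this takes $O(\gamma^2\mu+\log n)$ operations.

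\medskip\noindent
\emph{Routing two linked vertices.}
For a switch, and in Rule~(B) with $S=W$, we are given linked vertices $a,b\in S$, and no edge between $S$ and $W-S$ is present. We grow one path from $a$ and one from $b$. The invariant is that their last vertices have disjoint paths to $\{\alpha,\beta\}$ in the current graph $G(C,C')$. This property of two vertices is tested by joining an auxiliary vertex to both and asking whether it is biconnected to $\omega$.

In each step, we take the path of smaller volume, delete the edges at its last vertex $x$, and test the former neighbors of $x$ until one of them restores the invariant. Such a neighbor exists by the invariant. If it is $\alpha$ or $\beta$, the path is finished and we stop; otherwise, we append it.

Let $\nu$ be the volume of the finished path. As we always extend the smaller path, we have used $O(\nu)$ operations, and the other path already has volume at least $\nu$. Its last vertex still reaches the other target, so we complete it by a forest path of $G(C,\emptyset)$ or $G(\emptyset,C')$, which we do not list.

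\medskip\noindent
\emph{Splitting.}
In Rules~(B) and~(D) we now have two disjoint ears of $G$. They are given by the vertices handled so far and by forest paths, namely at most one inside each bridge outside $S$ and at most one inside $S$. We compute both volumes and list only the ear $P'$ of smaller volume. By symmetry, let it be the $L$-ear. We have $\vol(P')\ge\mu$ in Rule~(D), and $\vol(P')\ge\nu$ if two linked vertices were routed.

Let $X^*$, $Y^*$ and $Y$ be the sets of Lemma~\ref{lem:split} for these two ears. Once exactly the edges at $P'$ are deleted, a vertex lies in $Y^*$ if and only if it is biconnected to $\omega$ in $G(C,U-C)$ for some one-bit partition of $U$. So membership takes $O(\log n)$ operations. Both $X^*$ and $Y$ are connected, and we know a vertex of each. We search both, alternating edge by edge, until one search ends. This lists a set $Z\in\{X^*,Y\}$ of minimum volume. As $X^*$ and $Y$ are disjoint and each contains one of the two ears,
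\[
\vol(P')\le\vol(Z)\le\vol(W)/2 .
\]
We use the split of Lemma~\ref{lem:split} that has $Z$ as a side. Up to this point, the round has taken $O((\gamma^2+\log n)\vol(Z))$ operations.

\medskip\noindent
\emph{Passing on the data structures.}
In Rule~(C), let $Z$ consist of the hinge. We remove $Z$ from $W$ and make its vertices lower or upper terminals, as appropriate. Every component of $G[W-Z]$ has a neighbor in $Z$, so $O(\vol(Z))$ operations identify these components and their volumes. A component of largest volume keeps the data structures. The others are listed and removed. They, and $Z$ unless it is the hinge, are solved with newly built structures on renumbered vertices.

\medskip
Hence, a round takes $m^{o(1)}$ time per unit of volume that it removes from its structures. A set of structures that is built for $W$ therefore causes total time $\vol(W)\cdot m^{o(1)}$, including its construction. A vertex enters new structures only within a set of at most half the previous volume, and thus $O(\log m)$ times. The output is assembled from the recursion tree by list operations. We have proved our main result.

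\begin{theorem}\label{thm:main}
Every layer has a complete $(2,2)$-order, and one can be computed in time $m^{1+o(1)}$. In particular, this holds for the layer given by any four vertices of a $4$-connected graph.
\end{theorem}

\begin{remark}
Approximate shortest paths are the only source of a superpolylogarithmic factor, since the structures for Theorem~\ref{thm:dynamic}(a) and~(b) have polylogarithmic update and query times.
\end{remark}

\section{Applications}\label{sec:applications}

\paragraph{Application 1:} Independent Spanning Trees\\
Spanning trees with a common root $r$ are \emph{independent} if, for each vertex, its paths to $r$ in these trees are internally disjoint. Three such trees are obtained from a Mondshein sequence by inserting its ears into one vertex numbering~\cite{CM,Schmidt}, and four are obtained in~\cite{CLY2} from two numberings that are built in opposite directions. Since the pairing of the terminals changes inside pockets, we keep a numbering for each of the six pairs of trees. We call $1,2,3,4$ \emph{colors}.

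\begin{lemma}\label{lem:numberings}
Let $B$ be a pocket with neighbors $x_1,\dots,x_4$, given with a complete $(2,2)$-order that has at least two groups. In time $O(m+n\log n)$, one can compute a neighbor $p_i(v)\in B\cup\{x_i\}$ of $v$ for every $v\in B$ and every color $i$, and total orders $<_{ij}$ on $B$ for all colors $i\neq j$, such that $<_{ji}$ is the reverse of $<_{ij}$ and
\begin{compactenum}[(a)]
\item if $p_i(v)\in B$, then $v<_{ij}p_i(v)$ for all $j\neq i$, and
\item if distinct $u,v\in B$ have a common neighbor outside $B$, then the tournament on the colors with the arcs $\{ij: u<_{ij}v\}$ is transitive.
\end{compactenum}
\end{lemma}

Property~(a) gives independence. Property~(b), a form of the acyclicity of systems of permutations studied in~\cite{AC}, is needed only for the induction, where we use it as follows.

\begin{observation}\label{obs:triple}
Assume (b). Any three vertices of $B$ with a common neighbor outside $B$ can be named $y_1,y_3,y_4$ such that $y_3<_{13}y_1$, $y_4<_{14}y_1$ and $y_4<_{34}y_3$. The same holds for any other three colors.
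\end{observation}
\begin{proof}
Let the vertices be $u<_{34}v<_{34}w$. By (b), for any two of them, $y<_{34}z$ implies $y<_{14}z$ or $z<_{13}y$. We can take $y_1=v$ unless $v<_{13}w$ or $v<_{14}u$. By symmetry, let $v<_{13}w$; then $v<_{14}w$. If $u<_{14}w$, we take $y_1=w$. Otherwise, $v<_{14}w<_{14}u$ and $w<_{13}u$, and we take $y_1=u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numberings}]
Rename the colors such that the given order $(W_1,\dots,W_p)$ has $L=\{x_1,x_2\}$ and $U=\{x_3,x_4\}$. By induction, every pocket of a chain in this order already has parents and six orders, indexed by its own four neighbors. We will assign the four colors to these neighbors. The pocket then keeps its parents, and each of our orders extends the corresponding order of the pocket. All lists below are increasing.

In a first pass, we build $<_{12}$ from the list $x_2,x_1$ by inserting $W_1,\dots,W_p$. In a second pass, we build $<_{34}$ from the list $x_4,x_3$ by inserting $W_p,\dots,W_1$. Parents of colors $1$ and $2$ will lie in the same group or be lower terminals of it, and they will satisfy $p_2(v)<_{12}v<_{12}p_1(v)$. The analogous statement will hold for colors $3$ and $4$. As the $x_i$ remain extreme in their lists, $p_i(v)\in B\cup\{x_i\}$. The four \emph{mixed} orders $<_{ij}$, with $i\in\{1,2\}$ and $j\in\{3,4\}$, list the groups as $W_p,\dots,W_1$. They satisfy (a) for parents outside the group. Property~(b) holds for vertices in different groups, since all arcs between $\{1,2\}$ and $\{3,4\}$ point the same way. So it remains to treat each group.

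\medskip\noindent
\emph{Singletons.}
In the first pass, insert the vertex between two of its lower neighbors. The larger one becomes $p_1$ and the smaller one $p_2$. The second pass is analogous.

\medskip\noindent
\emph{Triangles.}
Write $v'$ and $v''$ for the lower and the upper neighbor of $v$. In the first pass, let $c$ be the vertex for which $c'$ is smallest, and insert the triangle directly after $c'$, with $c$ first. In the second pass, let $a\neq c$ be a vertex for which $a''$ is the smallest or the largest of the three upper neighbors, and let $b$ be the third vertex. Up to exchanging the colors $3$ and $4$, let $a''$ be smallest. Insert the triangle directly after $a''$, with $a$ first. The parents $(p_1,p_2,p_3,p_4)$ and the mixed orders are
\begin{gather*}
a:(a',c,b,a''),\qquad b:(b',c,b'',a),\qquad c:(b,c',c'',a),\\
c<_{13}b<_{13}a,\qquad a<_{14}c<_{14}b,\qquad b<_{23}a<_{23}c,\qquad a<_{24}b<_{24}c .
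\end{gather*}
This satisfies (a). Any two of the three vertices are parents of each other. So their tournament has a source and a sink, and is transitive.

\medskip\noindent
\emph{Up-chains.}
In the first pass, orient the chain such that $v_q<_{12}v_0$. For each pocket $B_h$, give $v_{h-1}$ the color $1$ and $v_h$ the color $2$. Insert the list $B_q,v_{q-1},\dots,v_1,B_1$ directly after $v_q$. Within the chain, $<_{13}$ and $<_{14}$ initially list these members in the same order, and $<_{23}$ and $<_{24}$ list them in the reverse order.

In the second pass, give the larger upper neighbor of each pocket the color $3$ and the smaller one the color $4$, and insert the pocket as an interval directly after the smaller one. Then treat each $v_h$ with $0<h<q$. Its \emph{supports} are its upper neighbors and those of the sets $B_h$ and $B_{h+1}$ in which it has at least two neighbors. Of any two supports, one lies entirely before the other in $<_{34}$.
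\begin{compactitem}
\item Suppose that $v_h$ has at least two supports. Choose two, insert $v_h$ between them, and give the larger one the color $3$ and the smaller one the color $4$. If the support of color $j$ is a vertex, it becomes $p_j(v_h)$. If it is $B_h$, take two neighbors $y<_{1j}z$ of $v_h$ in $B_h$, set $p_j(v_h):=y$ and $p_1(v_h):=z$, and move $v_h$ between $y$ and $z$ in $<_{1j}$. If it is $B_{h+1}$, do the same with color $2$ in place of color $1$.
\item Otherwise, as $\deg v_h\ge4$, Definition~\ref{def:chain} shows that $v_h$ has no upper neighbor, at least three neighbors in one of the two sets, say in $B_h$, and exactly one further neighbor. Observation~\ref{obs:triple} gives parents $p_1,p_3,p_4$ in $B_h$. In each of $<_{13}$, $<_{14}$ and $<_{34}$, we place $v_h$ between the two corresponding parents. For $B_{h+1}$, color $2$ replaces color $1$.
\end{compactitem}
If $p_1(v_h)$ is still undefined, it is any neighbor in $B_h\cup\{v_{h-1}\}$. If $p_2(v_h)$ is still undefined, it is any neighbor in $B_{h+1}\cup\{v_{h+1}\}$.

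In $<_{1j}$, the vertex $v_h$ moves only into $B_h$, whose vertices use $v_h$ only as a parent of color $2$. In $<_{2j}$, it moves only into $B_{h+1}$, whose vertices use it only as a parent of color $1$. Such a move changes no relation except those between $v_h$ and that pocket. It is made exactly when $p_j(v_h)$ lies in that pocket, which is the only situation in which the initial list violates (a). Hence (a) holds.

For (b), pairs within one pocket are covered by induction. If $u$ and $v$ belong to different members of the chain and neither was moved into the pocket of the other, then one of the colors $1,2$ is a source and the other a sink. By symmetry, it remains to consider $u\in B_h$ and $v=v_h$, where $v_h$ was moved into $B_h$. In the first case above, let $B_h$ be the support of color $j$ and let $\{j,j'\}=\{3,4\}$. Then $2$ is a source, and $j'$ is a source among the remaining three colors, so the tournament is transitive. In the second case, the only neighbor of $v_h$ outside $B_h$ is not adjacent to $B_h$. So $u$ and $v_h$ have no common neighbor outside $B$.

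\medskip\noindent
\emph{Down-chains.}
These are symmetric, with the two passes exchanged. The step involving supports now belongs to the first pass, when the chain is not yet oriented. This does no harm, because the step is invariant under reversing the chain and refers to the orders of a pocket only through the neighbors that index them.

\medskip
For the running time, we store every order in a balanced search tree that supports comparison, splitting, joining and reversal in time $O(\log n)$. The pockets form a laminar family, so there are fewer than $n$, and membership in a pocket is an interval test. We process them from the inside out. Each pocket is spliced into the enclosing orders with $O(1)$ tree operations. Each vertex is treated individually only once, with one scan of its edges and $O(1)$ tree operations. For every pocket we record the assignment of colors to its neighbors, and we compose these assignments from the outside in at the end.
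\end{proof}

\begin{theorem}\label{thm:trees}
Given a vertex $r$ of a $4$-connected graph, four independent spanning trees with root $r$ can be computed in time $O(m)+n^{1+o(1)}$. No edge at $r$ belongs to two of them.
\end{theorem}
\begin{proof}
Compute a $4$-connected spanning subgraph with at most $4n$ edges in time $O(m)$~\cite{NI}. In this subgraph, choose four neighbors $y_1,\dots,y_4$ of $r$. Replace $r$ by four vertices $x_1,\dots,x_4$, where $x_i$ receives the edge to $y_i$ and $x_1$ also receives all remaining edges of $r$.

Every non-empty $A\subseteq B:=V-r$ now has at least four neighbors. This is clear if it had four before. Otherwise, $A$ and its neighbors covered $V$, so that $x_i$ or $y_i$ is a neighbor of $A$ for every $i$. Hence $B$ is a pocket that forms a layer. Apply Theorem~\ref{thm:main} and then Lemma~\ref{lem:numberings}.

Starting at any $v\in B$, the iterates of $p_i$ increase in $<_{ij}$ and those of $p_j$ decrease. So they form paths that end at $x_i$ and $x_j$ and share only $v$. After identifying $x_1,\dots,x_4$ with $r$, the maps $p_i$ are the parent functions of the desired trees.
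\end{proof}

\paragraph{Application 2:} Certifying $4$-Connectivity\\
Independent spanning trees for four distinct roots prove that a graph on at least five vertices is $4$-connected, as was also noted in~\cite{CLT}. Indeed, deleting three vertices spares one root, and every remaining vertex keeps one of its four paths to that root. The orders of Lemma~\ref{lem:numberings} make this proof locally checkable. Given the rank of every vertex in every order, a checker only has to test that all parents are neighbors and that Property~(a) holds.

\begin{corollary}
For every $4$-connected graph, a certificate of $4$-connectivity that has $O(n)$ words and can be verified in time $O(m)$ can be computed in time $O(m)+n^{1+o(1)}$.
\end{corollary}

\paragraph{Application 3:} Orders without Pockets\\
In $5$-connected graphs the nesting disappears, and we obtain a direct analogue of a Mondshein sequence in which both sides are $2$-connected.

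\begin{corollary}
Let $ss'$ and $tt'$ be disjoint edges of a $5$-connected graph that lie on two disjoint cycles. In time $m^{1+o(1)}$, one can partition the other vertices into induced paths and triangles $W_1,\dots,W_p$ such that $\{s,s'\}\cup W_1\cup\dots\cup W_i$ and $W_i\cup\dots\cup W_p\cup\{t,t'\}$ induce $2$-connected graphs for every $i$.
\end{corollary}
\begin{proof}
Finding the two cycles is an instance of the problem of two disjoint paths with prescribed ends, which Tholey~\cite{Tholey} solves in time $O(n+m\,\alpha(m,n))$, where $\alpha$ is the inverse Ackermann function. The cycles give disjoint ears in the layer with $L=\{s,s'\}$ and $U=\{t,t'\}$. Split it by Lemma~\ref{lem:split} and apply Theorem~\ref{thm:main} to both sides. By $5$-connectivity, every non-empty proper subset of $V-\{s,s',t,t'\}$ has at least five neighbors, so no pocket occurs.
\end{proof}

The two disjoint cycles are clearly necessary for any such partition with $p\ge2$.

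\end{document}
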